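\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\BZ{\mathbb{Z}} \def\BQ{\mathbb{Q}} \def\BC{\mathbb{C}}
\def\BF{\mathbb{F}} \def\BT{\mathbb{T}} \def\BA{\mathbf{A}}
\def\CO{\mathcal{O}} \def\CE{\mathcal{E}} \def\CS{\mathcal{S}}
\def\fn{\mathfrak{n}} \def\fq{\mathfrak{q}} \def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}} \def\fc{\mathfrak{c}} \def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}} \def\ft{\mathfrak{t}} \def\fM{\mathfrak{M}}
\def\fF{\mathfrak{F}}
\def\SL{\mathrm{SL}} \def\PGL{\mathrm{PGL}} \def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}} \def\Fitt{\mathrm{Fitt}} \def\Hom{\mathrm{Hom}}
\def\vol{\mathrm{vol}} \def\ad{\mathrm{ad}^0} \def\diag{\mathrm{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
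\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Integral factorization of the periods of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Betti periods and the conjectures of Oda and Shimura}

In \cite{Oda82,Oda83} Oda predicted that the periods of a Hilbert modular form are products of periods of abelian varieties, with one factor for each real place. To explain this, let $F$ be a totally real field of degree $d$, and let $\Sigma_F$ be its set of real places. Let $f$ be a Hilbert newform over $F$ of parallel weight $2$, trivial character and level $\fn$. We assume that some prime $\fq$ divides $\fn$ exactly once. Fix a prime $p$ and an isomorphism $\BC\cong\overline{\BQ}_p$, and write $a\sim b$ if $a/b$ is a $p$-adic unit.

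Call an element $\tau\in\{1,-1,0\}^{\Sigma_F}$ a \emph{type}. Let $B=B_\tau$ be the quaternion algebra that is ramified at the real places with $\tau_v=0$, at $\fq$ if the number of these is odd, and nowhere else. The Shimura variety of $B^\times/F^\times$ of level $\fn$ has dimension $d_\tau=\#\{v:\tau_v\neq0\}$. It carries a partial complex conjugation $\iota_v$ for each $v$ with $\tau_v\ne0$. The Jacquet--Langlands transfer of $f$ gives a holomorphic $d_\tau$-form $\omega_B$ on it. One defines the \emph{integral period} $\Omega^\tau$ by
\begin{equation}\label{eq:period}
\prod_{\tau_v\neq0}(1+\tau_v\iota_v^*)\,\omega_B=\Omega^\tau\delta^\tau ,
\end{equation}
where $\delta^\tau$ is a primitive $p$-integral Betti class. Once $\omega_B$ is fixed, $\Omega^\tau$ is well defined up to a $p$-adic unit.

A type $\sigma$ without zeros is called a \emph{signature}. The $2^d$ numbers $\Omega^\sigma$ are the periods that normalize the twisted $L$-values of $f$ (see \cite{Hid94}). If $\tau$ has a single nonzero entry $\tau_v=\pm1$, we write $\Omega_v^{\pm}$ for $\Omega^\tau$. These are periods on a Shimura curve.

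Shimura \cite{Shi88} conjectured that the periods $\Omega^\sigma$ factor over the real places up to algebraic numbers. Yoshida \cite{Yos95} proved this for weights at least $3$, and Harris \cite{Har93} treated the companion conjecture on Petersson norms. In weight $2$, Guitart and Molina \cite{GM} proved Oda's relations for the $\Omega^\sigma$ up to $\BQ^\times$ when $f$ corresponds to an elliptic curve.

These results do not control the prime factors of the algebraic numbers that occur. Ichino and Prasanna \cite{IP} conjectured an integral factorization of Petersson norms. For Betti periods, Tilouine and Urban \cite[Conjecture 4.3]{TU} conjectured one when $f$ is a base change from $\BQ$. They proved cases in which $\sigma$ has as many plus signs as minus signs.

\subsection{Factorization of integral periods}

Here we study the $p$-integral form of Oda's conjecture, for forms that need not be base changes. Let $\rho$ be the $p$-adic Galois representation of $f$, with cyclotomic determinant, and let $\bar\rho$ be its reduction. For an elliptic curve $E/F$, let $\Omega^+_{E,v}$ and $\Omega^-_{E,v}$ be the real and imaginary periods of an invariant differential at $v\in\Sigma_F$.

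\begin{conj}\label{conj}
Suppose that $p$ is prime to $2\fn$ and to the discriminant $D_F$, and that $\bar\rho$ has large image. Then there is a constant $\kappa$ with
$\Omega^\sigma\sim\kappa\prod_v\Omega_v^{\sigma_v}$ for all signatures $\sigma$. If $f$ corresponds to an elliptic curve $E$, the same holds with $\Omega^\pm_{E,v}$ in place of $\Omega_v^\pm$.
\end{conj}

We prove this at ordinary primes under the conditions below, together with its analogue for every $B_\tau$.

\begin{thm}\label{thm:main}
If $d$ is odd, assume that $\fq\nmid D_F$. Let $p\geq7$ be prime to $\fn D_F$, and assume the following.
\begin{enumerate}
\item[\rm(Im)] The image of $\bar\rho$ contains a conjugate of $\SL_2(\BF_p)$.
\item[\rm(Ord)] For each $v|p$, the Hecke eigenvalue $a_v(f)$ does not reduce to $0$ or $\pm1$.
\item[\rm(Min)] The Artin conductor of $\bar\rho$ is $\fn$. For each $v|\fn$ we have $p\nmid \mathrm{N}v^2-1$ and $H^0(F_v,\ad\bar\rho(1))=0$.
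\end{enumerate}
Then for each of the algebras $B$ above there is a constant $\kappa_B\in\BC^\times$ such that
$$\Omega^\tau\sim\kappa_B\prod_{\tau_v\neq0}\Omega_v^{\tau_v}\qquad\text{for all types $\tau$ with $B_\tau=B$.}$$
\end{thm}

\begin{cor}\label{cor:E}
If moreover $f$ corresponds to an elliptic curve $E/F$, then $\Omega_v^+/\Omega_v^-\sim\Omega^+_{E,v}/\Omega^-_{E,v}$. Hence there is a constant $\kappa$ with
$$\Omega^\sigma\sim\kappa\prod_{v\in\Sigma_F}\Omega_{E,v}^{\sigma_v}\qquad\text{for all signatures }\sigma .$$
\end{cor}

For a given $E$, conditions (Im) and (Min) exclude finitely many $p$, and (Ord) holds for a subset of density one of the primes that split completely in $F$ (see \cite{Ser72,Ser81}). Like Oda's conjecture as stated in \cite{GM}, our result concerns ratios of periods. We do not determine $\kappa$, and we prove nothing at non-ordinary primes.

Let us outline the proof. For signatures $\sigma_1,\sigma_2$ put $\tau=(\sigma_1+\sigma_2)/2$ and
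\begin{equation}\label{eq:r}
\lambda(\sigma_1,\sigma_2)=\frac{\Omega^{\sigma_2}\,\Omega^{-\tau}}{\Omega^{-\sigma_1}\,\Omega^{\tau}} .
\end{equation}
The main point is that these numbers are units. As $\lambda(-\sigma_2,-\sigma_1)=\lambda(\sigma_1,\sigma_2)^{-1}$, it is enough to prove that they are integral. As in \cite{Oda83,GM}, we apply Waldspurger's formula to quadratic characters $\eta_i$ of signature $\sigma_i$. It gives
\begin{equation}\label{eq:intro}
P(\eta_1,\eta_2)^2\sim\lambda(\sigma_1,\sigma_2)\,L(\eta_1)L(\eta_2),
\end{equation}
where $P(\eta_1,\eta_2)$ is an integral toric period and $L(\eta_i)$ is a normalized central value.

We would be done if the $L(\eta_i)$ were units, but a weaker statement suffices. The quantities $P$ and $L$ lift to the Taylor--Wiles patched ring $R_\infty$, which is factorial. There we only need two choices of $(\eta_1,\eta_2)$ for which the products $L(\eta_1)L(\eta_2)$ are \emph{coprime}. The anticyclotomic main conjecture \cite{Wan,LX} and the vanishing of the $\mu$-invariant \cite{Hung} show that the divisor of $L(\eta)$ lies in the support of two Selmer modules. We then choose the Taylor--Wiles primes so that, to first order, these supports lie in Pfaffian hypersurfaces in disjoint sets of variables.

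Some of these techniques have precedents. Lv and Xie \cite{LX} use the main conjecture and the $\mu$-invariant to compare canonical periods under quadratic base change. Fouquet \cite{Fou} combines patching with special values of $L$-functions. The alternating forms of Section \ref{ss:primes} are height pairings of the kind studied in \cite[Chapter 11]{Nek}, and auxiliary primes are used in pairs in \cite{KLR}.

Section \ref{sec:a} sets up the Hecke modules and their periods. In Section \ref{sec:b} we prove \eqref{eq:intro} over Hecke algebras and construct theta elements. Section \ref{sec:c} treats Selmer groups and the choice of primes. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:d}.

\subsection*{Notations}

The hypotheses of Theorem \ref{thm:main} are in force throughout. Let $\CO$ be the ring of integers of a sufficiently large finite extension of $\BQ_p$, with uniformizer $\varpi$ and residue field $k$. We write $\ad$ for $\ad\bar\rho$, and $M^\vee$ for the Pontryagin dual of $M$.

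Let $\BA$ be the adele ring of $F$, and put $[H]=H(F)\backslash H(\BA)$ for a group $H$ over $F$. For a finite place $v$, let $\varpi_v$ be a uniformizer, $q_v=\mathrm{N}v$ and $n_v=\mat{1}{1/\varpi_v}{0}{1}$.

Kirillov models are taken with respect to the standard additive character of $\BA/F$. On the multiplicative group of a local field we use the measure $d^\times a=\zeta_v(1)\,da/|a|$, with $da$ self-dual. For Kirillov functions $W,W'$ and a character $\nu$ we put
$$Z(W,\nu)=\int_{F_v^\times}W(a)\nu(a)\,d^\times a,\qquad \langle W,W'\rangle=\int_{F_v^\times}W(a)W'(-a)\,d^\times a .$$

\section{Automorphic forms on quaternion algebras}\label{sec:a}

\subsection{Homology and Hecke algebras}

A \emph{Taylor--Wiles set} is a finite set $Q$ of primes $\fl\nmid 2p\fn D_F$ such that $q_\fl\equiv1\pmod p$ and $\bar\rho(\mathrm{Frob}_\fl)$ has distinct eigenvalues $\bar\alpha_\fl,\bar\alpha_\fl^{-1}\in k$. The eigenvalue $\bar\alpha_\fl$ is part of the data. Note that $\bar\alpha_\fl\ne\pm1$. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{\fl\in Q}(\CO_F/\fl)^\times$.

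Let $\tau$ be a type and $G=B_\tau^\times/F^\times$. Let $U_\emptyset\subset G(\BA^\infty)$ come from an Eichler order of reduced discriminant $\fn$. Let $U_Q\subset U_\emptyset$ consist of the elements that are congruent to some $\mat{a}{b}{0}{a'}$ modulo $\prod_{\fl\in Q}\fl$, with $a/a'$ trivial in $\Delta_Q$. Let $U_\infty$ be the product of the groups $\mathrm{PSO}(2)$ for $\tau_v\neq0$ and $G(F_v)$ for $\tau_v=0$. Put
$$Y_Q=G(F)\backslash G(\BA)/U_QU_\infty .$$
The involution $\iota_v$ is right translation by $\diag(-1,1)\in G(F_v)$.

Since $p\geq7$ is unramified in $F$, the group $G(F)$ has no element of order $p$. So $Y_Q$ is an oriented orbifold whose isotropy groups have order prime to $p$, and Poincar\'e duality holds over $\CO$.

We use the Hecke operators $T_v$ for $v\nmid\fn$, $v\notin Q$, the operators $U_\fl$ for $\fl\in Q$, and the group $\Delta_Q$. They act on homology by transposition. Let $\fm$ be the maximal ideal given by $T_v\mapsto a_v(f)\bmod\varpi$, $U_\fl\mapsto\bar\alpha_\fl$ and $\Delta_Q\mapsto 1$.

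\begin{lem}\label{lem:van}
We have $H^i_c(Y_Q,k)_\fm=H^i(Y_Q,k)_\fm$, and this group is zero for $i\neq d_\tau$.
\end{lem}
\begin{proof}
For the Shimura varieties of $B_\tau^\times$ of neat level, this is the theorem of Caraiani and Tamiozzo \cite[Theorems 7.1.1 and 7.5.2]{CT}. It applies because the image of $\bar\rho$ is not solvable. Now $Y_Q$ is the quotient of such a variety by a finite group whose stabilizers have order prime to $p$. The Hochschild--Serre spectral sequence gives the first assertion and the vanishing for $i<d_\tau$. Duality gives the rest.
\end{proof}

Let $M_Q^\tau$ be the part of $H_{d_\tau}(Y_Q,\CO)_\fm$ on which each $\iota_v$ acts by $\tau_v$. It is free over $\CO$. Let $\BT_Q$ be the Hecke algebra acting faithfully on it.

Let $R_Q$ be the universal ring for the deformations of $\bar\rho$ that have cyclotomic determinant, are unramified outside $p\fn\infty$ and $Q$, and have an unramified free quotient $\rho^-$ of rank one at each $v|p$. Let $\ft_Q\subset H^1(F,\ad)$ be its tangent space modulo $\varpi$. In the Greenberg--Wiles formula, a place $v|p$ contributes $[F_v:\BQ_p]$ by (Ord), and a place $v|\fn$ contributes $0$ by (Min). Each real place contributes $-1$, and each prime of $Q$ contributes $1$. Hence $\dim\ft_Q=\#Q$ when the dual Selmer group vanishes.

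A \emph{Taylor--Wiles sequence} is a sequence $(Q_N)_{N\ge1}$ of Taylor--Wiles sets of a common size $r$, with vanishing dual Selmer groups and with $q_\fl\equiv1\pmod{p^N}$ for $\fl\in Q_N$. Given one, put $R_\infty=\CO[[X_1,\dots,X_r]]$, with maximal ideal $\fM$, and fix surjections $R_\infty\to R_{Q_N}$. We say that ideals $\fa_N$ of $R_\infty$ tend to $\fa$ if, for each $n$, we have $\fa_N+\fM^n=\fa+\fM^n$ for large $N$. Every sequence of ideals has a convergent subsequence.

\begin{prop}\label{prop:TW}
\begin{enumerate}
\item[\rm(a)] The ring $\BT_Q$ is reduced, independent of $\tau$, and a quotient of $R_Q$.
\item[\rm(b)] The module $M^\tau_Q$ is free over $\CO[\Delta_Q]$, and push-forward identifies its coinvariants with $M^\tau_\emptyset$.
\item[\rm(c)] The module $M_Q^\tau$ is free of rank one over $\BT_Q$.
\item[\rm(d)] Along a subsequence of any Taylor--Wiles sequence, the kernels $J_N$ of $R_\infty\to\BT_{Q_N}$ tend to $0$.
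\end{enumerate}
\end{prop}
\begin{proof}
Given Lemma \ref{lem:van}, this is the Taylor--Wiles method in the form of Diamond and Fujiwara \cite{Dia,Fuj}. We recall the steps.

Let $\Pi$ be a cuspidal representation of $\PGL_2(\BA)$ that contributes to $M_Q^\tau$. By (Min) its conductor away from $Q$ is exactly $\fn$. In particular it is special at $\fq$, so it transfers to every $B_\tau$. At $\fl\in Q$ it is a tame principal series, and its invariants localized at $\fm$ form a line. So $\Pi$ contributes one line for each type. Together with local-global compatibility this gives (a).

The localized chain complex of $Y_Q$ is perfect over $\CO[\Delta_Q]$, so Lemma \ref{lem:van} gives the freeness in (b). The coinvariants are the localized homology at Iwahori level at $Q$. This is isomorphic to $M^\tau_\emptyset$ because $\bar\alpha_\fl\neq\bar\alpha_\fl^{-1}$.

Now \cite[Theorem 2.1]{Dia} gives (c) for $Q=\emptyset$. By (b) and Nakayama's lemma, $M_Q^\tau$ is then cyclic over $\BT_Q$ for every $Q$, which gives (c).

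For (d), lift generators of the $r$ cyclic factors of $\Delta_{Q_N}$ to elements $1+y_{i,N}$ of $R_\infty$. Pass to a subsequence on which $J_N\to J$ and $y_{i,N}\to y_i$. By (b) and (c), $R_\infty/J$ is finite free and nonzero over the power series ring $\CO[[y_1,\dots,y_r]]$. It therefore has dimension $r+1$, and $J=0$.
\end{proof}

\subsection{Periods at the points of $\BT_Q$}

Fix a generator $e^\tau$ of each $M_Q^\tau$. A \emph{point} is an $\CO$-algebra homomorphism $x:\BT_Q\to\CO_x$, where $\CO_x\subset\overline{\BQ}_p$ is the ring of integers of a large finite extension of $\BQ_p$. It corresponds to a cuspidal representation $\Pi_x$. The rule $\delta^\tau_x(te^\tau)=x(t)$ defines a primitive cohomology class $\delta_x^\tau$.

Let $\varphi_x^\tau$ be a pure tensor in the transfer of $\Pi_x$ to $G$, with the following components at the places where $B_\tau$ splits.
\begin{quote}
$\bullet$ At a real place it is $W^+(a)=|a|e^{-2\pi|a|}$ or $W^-(a)=ae^{-2\pi|a|}$, according to $\tau_v$.\\
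$\bullet$ At a finite place outside $Q$ it is the new vector.\\
$\bullet$ At $\fl\in Q$ it is the eigenvector $W_\fl(a)=\mu_\fl(a)|a|^{1/2}1_{\CO_{F_\fl}}(a)$. Here $\Pi_{x,\fl}$ is induced from $(\mu_\fl,\mu_\fl^{-1})$, and $x(U_\fl)=q_\fl^{1/2}\mu_\fl(\varpi_\fl)$.
\end{quote}
We use one tensor product decomposition for all types that belong to the same algebra.

Let $\omega_x^\tau$ be the harmonic form whose value on $\bigwedge_{\tau_v\ne0}\diag(1,0)_v$ is $\varphi_x^\tau$. It has the shape of the left side of \eqref{eq:period}. Define $\Omega_x^\tau$ by $\omega^\tau_x=\Omega_x^\tau\delta_x^\tau$, and define $\lambda_x(\sigma_1,\sigma_2)$ from these periods as in \eqref{eq:r}.

Let $x_0$ be the point attached to $f$. For this point, $W_\fl$ is a unit multiple of the projection of the spherical vector to its $U_\fl$-eigenline. So Proposition \ref{prop:TW}(b) gives, with the evident normalization,
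\begin{equation}\label{eq:x0}
\Omega^\tau_{x_0}\sim\Omega^\tau .
\end{equation}

Put $w=\prod_{\fl\in Q}\mat{0}{-1}{\varpi_\fl}{0}$ and $h_x^\tau=\int_{Y_Q}\delta_x^\tau\cup w\delta_x^{-\tau}$. Give $G(\BA)$ the Tamagawa measure, and let $\langle\ ,\ \rangle$ be the bilinear Petersson pairing. Normalize the measure on $\mathrm{PSO}(2)$ so that the quotient measure is $dx\,dy/y^2$. Since $dz\wedge d\bar z=-2i\,dx\wedge dy$, we have
\begin{equation}\label{eq:cup}
\Omega_x^\tau\,\Omega_x^{-\tau}\,h_x^\tau=\pm(2i)^{d_\tau}\,\frac{\langle\varphi_x^\tau,w\varphi_x^\tau\rangle}{\vol(U_QU_\infty)} .
\end{equation}
Since $\langle W^\pm,W^\pm\rangle=\pm1/8\pi^2$, the right side depends, up to sign, only on $x$ and $B_\tau$.

\begin{lem}\label{lem:h}
We have $h_x^\tau\ne0$. For any two types $\tau,\tau'$ there is $u\in\BT_Q^\times$ with $h_x^\tau=x(u)h_x^{\tau'}$ for all $x$.
\end{lem}
\begin{proof}
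The cup product twisted by $w$ is perfect, and our Hecke operators are self-adjoint for it. Each $\iota_v$ reverses the orientation. We obtain a $\BT_Q$-linear isomorphism $M_Q^{-\tau}\cong\Hom_\CO(M_Q^\tau,\CO)$. Identify the target with $\Hom_\CO(\BT_Q,\CO)$ by means of $e^\tau$. Then $e^{-\tau}$ maps to a generator $\phi^\tau$ of this module. We have $h_x^\tau=\pm\phi^\tau(1_x)^{-1}$, where $1_x\in\BT_Q\otimes\overline{\BQ}_p$ is the idempotent of $x$. Any two generators differ by a unit.
\end{proof}

\section{Toric cycles and theta elements}\label{sec:b}

\subsection{Quadratic characters and toric cycles}

Let $\Pi_f$ be the representation generated by $f$.

\begin{defn}
A quadratic Hecke character $\eta$ of $F$ is \emph{admissible} if $\eta_\fq$ is unramified, $\eta_v=1$ for all other $v|2p\fn D_F$, and $L(\frac12,\Pi_f\otimes\eta)\neq0$. We write $\fc(\eta)$ for its conductor and $\sigma(\eta)=(\eta_v(-1))_{v\in\Sigma_F}$ for its signature.

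Two distinct admissible characters are \emph{compatible} if they agree at each prime where both ramify. A Taylor--Wiles set $Q$ is \emph{adapted} to $\eta$ if $\eta_\fl=1$ for all $\fl\in Q$.
\end{defn}

Under these local conditions the root number of $\Pi_f\otimes\eta$ is $1$ exactly when
\begin{equation}\label{eq:sign}
\eta_\fq(\varpi_\fq)=\epsilon(\tfrac12,\Pi_f)\prod_{v\in\Sigma_F}\sigma(\eta)_v .
\end{equation}
By \cite[Theorem B]{FH}, a twist of root number $1$ can be replaced by infinitely many twists with nonzero central value and the same components at any given finite set of places. So there are infinitely many admissible characters of each signature. We may also prescribe their components at finitely many primes not dividing $2p\fn D_F$. From now on $Q$ is adapted to all characters under consideration.

Let $\eta_1,\eta_2$ be compatible, with signatures $\sigma_1,\sigma_2$, and put $\tau=(\sigma_1+\sigma_2)/2$. Let $K$ be the quadratic extension cut out by $\eta_K=\eta_1\eta_2$. It is split at the real places with $\tau_v\neq0$ and at no others. By \eqref{eq:sign} it is inert at $\fq$ exactly when $B_\tau$ ramifies there. Fix an embedding $K\subset B_\tau$. Put $T=K^\times/F^\times\subset G$ and $\chi=\eta_1\circ\mathrm{N}_{K/F}$. Choose $\varsigma\in G(\BA)$ as follows.
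\begin{quote}
$\bullet$ If $v$ splits in $K$, take $s_v$ with $s_v^{-1}Ts_v$ diagonal. Put $\varsigma_v=s_vn_v$ if $v\in Q$ or $v|\fc(\eta_1)$, and $\varsigma_v=s_v$ otherwise.\\
$\bullet$ If $v$ is finite and not split, require that $\varsigma_v^{-1}\CO_{K_v}^\times\varsigma_v\subset U_Q$.
\end{quote}
Put $T_0=T(\BA)\cap\varsigma U_QU_\infty\varsigma^{-1}$. Then $[T]/T_0$ is a compact oriented orbifold of dimension $d_\tau$, and $t\mapsto t\varsigma$ maps it to $Y_Q$. Weighting its components by $\chi$ gives a class in $H_{d_\tau}(Y_Q,\CO)$. Write its projection to $M_Q^\tau$ as $P_Q(\eta_1,\eta_2)e^\tau$ with $P_Q(\eta_1,\eta_2)\in\BT_Q$. Then
\begin{equation}\label{eq:P}
\Omega_x^\tau\,x(P_Q(\eta_1,\eta_2))=\vol(T_0)^{-1}\int_{[T]}\varphi_x^\tau(t\varsigma)\chi(t)\,dt .
\end{equation}

For a single admissible $\eta$ of signature $\sigma$, we use the diagonal torus $A$ of $\PGL_2$ instead. Let $\varsigma_\eta$ be the product of the $n_v$ for $v\in Q$ and $v|\fc(\eta)$, and put $A_\eta=A(\BA)\cap\varsigma_\eta U_QU_\infty\varsigma_\eta^{-1}$. We get a Borel--Moore class, which by Lemma \ref{lem:van} has a projection $L_Q(\eta)e^\sigma\in M_Q^\sigma$. It satisfies
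\begin{equation}\label{eq:L}
\Omega_x^\sigma\,x(L_Q(\eta))=\vol(A_\eta)^{-1}\int_{[A]}\varphi_x^\sigma(a\varsigma_\eta)\eta(a)\,d^\times a .
\end{equation}

Let $\fl\in Q$, let $\nu$ be an unramified character of $F_\fl^\times$, and put $z=\nu(\varpi_\fl)$ and $\alpha=x(U_\fl)$. Summing the series that defines $Z$, we find
\begin{equation}\label{eq:euler}
\frac{(q_\fl-1)\,Z(n_\fl W_\fl,\nu)}{L(\frac12,\Pi_{x,\fl}\otimes\nu)}=
\begin{cases}(\alpha z-1)(1-\alpha^{-1}z)&\text{if $\mu_\fl$ is unramified,}\\
\text{the Gauss sum of $\mu_\fl$}&\text{otherwise.}\end{cases}
\end{equation}
For $z=1$ this is a unit, since $\bar\alpha_\fl\ne1$. By Hecke's integral and \eqref{eq:x0} we conclude that
\begin{equation}\label{eq:nonzero}
x_0(L_Q(\eta))\sim x_0(L_\emptyset(\eta))\neq0 .
\end{equation}

\subsection{The special value formula}

\begin{prop}\label{prop:wald}
Let $\eta_1,\eta_2$ be compatible. There is a $p$-adic unit $C$, independent of $Q$, such that for every point $x$ of $\BT_Q$
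$$x(P_Q(\eta_1,\eta_2))^2=C\,\lambda_x(\sigma_1,\sigma_2)\,x\big(u\,L_Q(\eta_1)L_Q(\eta_2)\big).$$
Here $u\in\BT_Q^\times$ depends on $\eta_1,\eta_2$ only through their signatures.
\end{prop}
\begin{proof}
Let $I$ be the integral in \eqref{eq:P}, and let $I_j$ be the integral in \eqref{eq:L} for $\eta_j$. Put
$$\mathcal{L}=\frac{\zeta_F(2)L(\frac12,\Pi_x\otimes\eta_1)L(\frac12,\Pi_x\otimes\eta_2)}{L(1,\Pi_x,\mathrm{Ad})},$$
with completed $L$-functions, and let $\mathcal{L}_v$ be its local factor. Write $\varphi=\varphi_x^\tau$, and let $W_{j,v}$ be the component of $\varphi_x^{\sigma_j}$ at $v$. Waldspurger's formula (\cite{Wal}; see \cite[Theorem 1.4]{YZZ}) reads
\begin{equation}\label{eq:W1}
\frac{I^2}{\langle\varphi,w\varphi\rangle}=\frac{\mathcal{L}}{2}\prod_v\frac{L(1,\eta_{K,v})}{\mathcal{L}_v}\int_{T(F_v)}\frac{\langle t\varsigma_v\varphi_v,\varsigma_v\varphi_v\rangle}{\langle\varphi_v,w_v\varphi_v\rangle}\chi_v(t)\,dt .
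\end{equation}
Hecke's integral and the Rankin--Selberg formula for the Petersson pairing \cite[Proposition 2.1]{CST} give
\begin{equation}\label{eq:W2}
\frac{I_1I_2}{\langle\varphi_x^{\sigma_1},w\varphi_x^{\sigma_1}\rangle}=\frac{\mathcal{L}}{2}\prod_v\frac{\zeta_v(1)}{\mathcal{L}_v}\,
\frac{Z(\varsigma_{\eta_1,v}W_{1,v},\eta_{1,v})\,Z(\varsigma_{\eta_2,v}W_{2,v},\eta_{2,v})}{\langle W_{1,v},w_vW_{1,v}\rangle}.
\end{equation}
We show that the factor at $v$ in \eqref{eq:W1} is $C_v$ times the factor in \eqref{eq:W2}, with $C_v$ independent of $x$ and $Q$. Write $q=q_v$.

Case 1. $v$ splits in $K$. Then $\eta_{1,v}=\eta_{2,v}$, and the same local vectors occur in both formulas. For every Kirillov function $W$ we have
$$\int_{F_v^\times}\langle\diag(t,1)W,W\rangle\,\eta_{1,v}(t)\,d^\times t=\eta_{1,v}(-1)Z(W,\eta_{1,v})^2 .$$
So $C_v=\eta_{1,v}(-1)$. This case covers the primes in $Q$.

Case 2. $v\neq\fq$ is finite and inert. All data are unramified, and both factors are $1$.

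Case 3. $v$ is finite and ramified in $K$. By symmetry we may suppose that $\eta_1$ is ramified and $\eta_2$ is not. Put $b=\eta_{2,v}(\varpi_v)x(T_v)$. A uniformizer of $K_v$ moves the vertex fixed by $\CO_{K_v}^\times$ to a neighbour. So the integral in \eqref{eq:W1} is $q^{-1/2}(1+b/(q+1))$. On the other side,
$$\frac{\langle W_{1,v},W_{1,v}\rangle}{\zeta_v(1)}=\frac{1+q^{-1}}{(1+q^{-1})^2-b^2q^{-2}} .$$
The two zeta integrals are $\mathfrak{g}_v/(q-1)$ and $(1-bq^{-1}+q^{-1})^{-1}$, where $\mathfrak{g}_v$ is a quadratic Gauss sum. Hence $C_v=q^{-1/2}(q-1)/\mathfrak{g}_v$.

Case 4. $v=\fq$ is inert. The integrand in \eqref{eq:W1} is $1$. We ignore signs and powers of $q^{1/2}$, which come from the different. Then the integral is $1$, while the product of the zeta integrals and the pairing in \eqref{eq:W2} both equal $(1-q^{-2})^{-1}$. Hence $C_v=(q-1)/(q+1)$.

Case 5. $v$ is real and $\tau_v=0$. Here $L(1,\eta_{K,v})=1/\pi$, and the integral is $\vol(\BC^\times/\mathbb{R}^\times)=2$. Both zeta integrals are $1/\pi$, and the pairing is $\pm1/8\pi^2$. Hence $C_v=\pm1/4\pi$.

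It remains to compare the volumes in \eqref{eq:cup}, \eqref{eq:P} and \eqref{eq:L}. When $\PGL_2$ is replaced by $G$, the volume of $U_QU_\infty$ is multiplied by $4\pi$ for each place in Case 5, and by $(q+1)/(q-1)$ in Case 4. In the quotient $\vol(A_{\eta_1})\vol(A_{\eta_2})/\vol(T_0)^2$ the split places cancel. Up to powers of $2$ and of $q^{1/2}$, what is left is a factor $(q-1)^{-1}$ for each place in Case 3.

Multiplying these factors by $\prod_vC_v$ gives a constant $C$. It is a product of powers of $2$ and $i$, quadratic Gauss sums, and powers of $q_v^{1/2}$ with $v\nmid p$. So $C$ is a $p$-adic unit, and it is independent of $x$ and $Q$. We have shown that
$$\frac{(\Omega_x^\tau)^2\,x(P_Q(\eta_1,\eta_2))^2}{\Omega_x^\tau\,\Omega_x^{-\tau}\,h_x^\tau}
=C\,\frac{\Omega_x^{\sigma_1}\Omega_x^{\sigma_2}\,x(L_Q(\eta_1)L_Q(\eta_2))}{\Omega_x^{\sigma_1}\,\Omega_x^{-\sigma_1}\,h_x^{\sigma_1}} .$$
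Now apply Lemma \ref{lem:h}.
\end{proof}

\subsection{Theta elements over $\BT_Q$}

A \emph{partner} of an admissible character $\eta$ is an admissible character $\tilde\eta$ of signature $-\sigma(\eta)$ that agrees with $\eta$ at the primes dividing $\fc(\eta)$ and is ramified at some further prime. The pair $(\eta,\tilde\eta)$ is compatible and has $\tau=0$. Its field $K$ is CM, and splits at the primes in $Q$ and at those dividing $pD_F\fc(\eta)\fn/\fq$. Since $\lambda_x(\sigma,-\sigma)=1$ and $\BT_Q$ is reduced, Proposition \ref{prop:wald} gives an equality of ideals
\begin{equation}\label{eq:partner}
(P_Q(\eta,\tilde\eta)^2)=(L_Q(\eta)L_Q(\tilde\eta)) .
\end{equation}

Fix $\fp|p$. Let $\Gamma=\Gal(K_\infty/K)$ be the maximal $\BZ_p$-free quotient of the Galois group of the ring class tower of $K$ of conductor $\fp^\infty$. Let $g_x$ be the newform of $\Pi_x\otimes\eta$, and let $\Theta(g_x)\in\CO_x[[\Gamma]]$ be its theta element with trivial branch character \cite[Theorem A]{Hung}. The square of $\Theta(g_x)$ is the anticyclotomic $p$-adic $L$-function of $g_x$.

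\begin{prop}\label{prop:theta}
There is an element $\theta\in\BT_Q[[\Gamma]]$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Its augmentation is a multiple of $P_Q(\eta,\tilde\eta)$.
\item[\rm(b)] For every $x$, the elements $x(\theta)$ and $\Theta(g_x)$ generate the same ideal of $\CO_x[[\Gamma]][\frac1p]$.
\item[\rm(c)] Its image in $k[[\Gamma]]$ is not zero.
\end{enumerate}
\end{prop}
\begin{proof}
We follow the construction of \cite{BD96}. Replace $\varsigma_\fp$ by $s_\fp\mat{\varpi_\fp^n}{1}{0}{1}$ to obtain an element $\varsigma^{(n)}$, with associated subgroup $T_n\subset T_0$. Write the projection of the point $t\varsigma^{(n)}$ to $M_Q^0$ as $y_n(t)e^0$. Let $\alpha\in\BT_Q$ be the unit root of $X^2-T_\fp X+q_\fp$. For $n\geq1$ put
$$\theta_n=\alpha^{-n}\,\vol(T_n)^{-1}\int_{[T]}\big(y_n(t)-\alpha^{-1}y_{n-1}(t)\big)\chi(t)\,[t]\,dt ,$$
where $[t]$ is the class of $t$ in the quotient of $\Gamma$ by the image of $T_n$.

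The sum of $y_{n+1}$ over $tT_n/T_{n+1}$ is $T_\fp y_n(t)-y_{n-1}(t)$. So the $\theta_n$ are compatible, and we let $\theta$ be their limit. Two neighbours of $t\varsigma^{(0)}$ lie in the apartment of $T(F_\fp)$, and the others form one orbit under $T_0/T_1$. Since $\chi_\fp=1$, the augmentation of $\theta$ is $(1-\alpha^{-1})^2P_Q(\eta,\tilde\eta)$. This proves (a).

The values of $x(\theta)$ and of $\Theta(g_x)$ at a finite order character $\nu$ of $\Gamma$ are toric periods against $\nu$ of two vectors in the transfer of $\Pi_x\otimes\eta$. Up to a scalar and a translation by $T(\BA)$, these vectors differ only at $Q$ and at $\fc(\eta)$. These places split in $K$. By uniqueness of local toric functionals, the two periods differ by a product of quotients of local zeta integrals.

At $v|\fc(\eta)$ the quotient is a nonzero constant. At $\fl\in Q$ it is given by \eqref{eq:euler}. As $\bar\alpha_\fl\neq1$, this is the value at $\nu$ of a unit of $\CO_x[[\Gamma]]$. This proves (b).

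By the same comparison at $Q$ and by \eqref{eq:x0}, $x_0(\theta)$ is a unit multiple of the integrally normalized theta element of $f$ with branch character $\chi$. The conductor of $\chi$ is prime to $p\fn$ and is a product of split primes, and $\bar\rho|_{G_K}$ is absolutely irreducible. Under these conditions the $\mu$-invariant vanishes \cite[Theorem B]{Hung}. This proves (c).
\end{proof}

\section{Selmer groups over Hecke algebras}\label{sec:c}

\subsection{Selmer groups}

Let $\eta$ be admissible and $V_\eta=\bar\rho\otimes\eta$. Let $S(\eta)$ be the set of places dividing $p\fn\fc(\eta)\infty$.

\begin{lem}\label{lem:local}
Let $v\in S(\eta)\cup Q$ with $v\nmid p\infty$. Then $H^i(F_v,V_\eta)=0$ for all $i$. The same holds over the unramified quadratic extension of $F_v$.
\end{lem}
\begin{proof}
By duality and the Euler characteristic formula it suffices to treat $i=0$. If $v|\fc(\eta)$, there are no inertia invariants. If $v^2|\fn$, then $\rho$ has none, and hence by (Min) neither has $\bar\rho$. If $v\|\fn$, the inertia invariants form a line on which Frobenius acts by $\pm q_v$, and $q_v^2\neq1$ in $k$. If $v\in Q$, we use $\bar\alpha_v^2\neq1$.
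\end{proof}

Let $A$ be a quotient of $R_Q\otimes_\CO\CO'$, where $\CO'$ is the ring of integers of a finite extension. Let $\rho_A$ be the corresponding deformation. Define
$$\Sel_\eta(A)=\ker\Big(H^1(G_{F,S(\eta)\cup Q},\,\rho_A\otimes\eta\otimes_AA^\vee)\to\prod_{v|p}H^1(F_v,\,\rho_A^-\otimes_AA^\vee)\Big),$$
and put $X_\eta(A)=\Sel_\eta(A)^\vee$. We have $H^0(F,V_\eta)=0$ by (Im), and $H^0(F_v,\bar\rho^-)=0$ by (Ord). Hence the usual control theorem is exact:
\begin{equation}\label{eq:control}
X_\eta(A)\otimes_AA/\fa=X_\eta(A/\fa) .
\end{equation}
By Lemma \ref{lem:local}, the space $\CS_\eta=\Sel_\eta(k)$ does not depend on $Q$.

\begin{lem}\label{lem:even}
The dimension $m_\eta$ of $\CS_\eta$ is even.
\end{lem}
\begin{proof}
By (Ord) and Lemma \ref{lem:local}, $\Sel_\eta(\CO)$ is the Bloch--Kato Selmer group of $f\otimes\eta$. This form is ordinary, is special at $\fq$, and has root number $1$. So the corank is even by Nekov\'a\v{r}'s parity theorem \cite[Theorem 12.2.3]{Nek}. The quotient by the divisible part carries a nondegenerate alternating pairing \cite{Fla}. Finally, $\CS_\eta=\Sel_\eta(\CO)[\varpi]$.
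\end{proof}

\subsection{A divisibility over $\BT_Q$}

We need one inclusion of the anticyclotomic main conjecture, and only after inverting $p$. It comes from Wan's divisibility \cite[Theorem 3]{Wan}. The version below, which allows odd $d$, is contained in \cite[Theorem 1.3]{LX}, since Fitting ideals lie in characteristic ideals.

\begin{thm}[\cite{Wan,LX}]\label{thm:imc}
Let $p\geq7$ be unramified in $F$. Let $K/F$ be a CM extension that is ramified at some finite place and split at all primes dividing $pD_F$. Let $g$ be a newform of parallel weight $2$ and trivial character, whose level $\fa$ is prime to $p$ and to the discriminant of $K/F$. Assume the following.
\begin{enumerate}
\item The inert part of $\fa$ is square-free, and its number of prime factors has the parity of $d$.
\item The representation $\bar\rho_g|_{G_{K(\zeta_p)}}$ is absolutely irreducible, and $g$ satisfies {\rm(Ord)}.
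\item The representation $\bar\rho_g$ is ramified at each $v\|\fa$, its conductor $\fa_0$ is prime to $\fa/\fa_0$, and it has a minimal modular lifting.
\item If $v|\fa$ and $\bar\rho_g|_{G_{F_v}}$ is absolutely irreducible, then $p\nmid q_v+1$.
\end{enumerate}
Then, after inverting $p$, the Fitting ideal of the dual ordinary Selmer group of $g$ over $K_\infty$ is contained in $(\Theta(g)^2)$.
\end{thm}

\begin{prop}\label{prop:div}
If $\tilde\eta$ is a partner of $\eta$, then
$$\Fitt_{\BT_Q}X_\eta(\BT_Q)\cdot\Fitt_{\BT_Q}X_{\tilde\eta}(\BT_Q)\subseteq(L_Q(\eta)).$$
\end{prop}
\begin{proof}
Put $\Lambda=\BT_Q[[\Gamma]]$. Define a $\Lambda$-module $\mathcal{X}$ in the same way as $X_\eta$, but over $K$ and with coefficients $\rho_{\BT_Q}\otimes\eta\otimes\Lambda^\vee$. The analogue of \eqref{eq:control} holds. By Lemma \ref{lem:local} and Shapiro's lemma, $\mathcal{X}\otimes_\Lambda\CO_x[[\Gamma]]$ is the dual Selmer group of $g_x$ over $K_\infty$.

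The level of $g_x$ is $\fn\fc(\eta)^2$ times the squares of some primes of $Q$. Its residual representation has conductor $\fn\fc(\eta)^2$, and $f\otimes\eta$ is a minimal lifting by (Min). The inert part of the level is $\fq$ or $1$ according as $d$ is odd or even. So Theorem \ref{thm:imc} applies to $g_x$. By Proposition \ref{prop:theta}(b), $\Fitt_\Lambda\mathcal{X}$ has zero image in $(\Lambda/\theta^2)\otimes_{\BT_Q}\CO_x[\frac1p]$ for every $x$.

By Proposition \ref{prop:theta}(c), $\theta^2$ is not a zero divisor in $k[[\Gamma]]$. The local criterion for flatness shows that $\Lambda/\theta^2$ is flat over $\BT_Q$. Since $\BT_Q$ embeds in the finite product $\prod_x\CO_x[\frac1p]$, it follows that $\Fitt_\Lambda\mathcal{X}\subseteq(\theta^2)$.

Now apply the augmentation. By Shapiro's lemma, $\mathcal{X}\otimes_\Lambda\BT_Q=X_\eta(\BT_Q)\oplus X_{\tilde\eta}(\BT_Q)$. We conclude by Proposition \ref{prop:theta}(a) and \eqref{eq:partner}.
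\end{proof}

\subsection{Choice of Taylor--Wiles primes}\label{ss:primes}

Let $k'/k$ be finite and $\xi\in\ft_Q\otimes k'$. We write $\Sel_\eta(\xi)$ for the Selmer group of the deformation $(1+\varepsilon\xi)\bar\rho$ over the dual numbers $k'[\varepsilon]$. There is an exact sequence
\begin{equation}\label{eq:lift}
0\to\CS_\eta\otimes k'\to\Sel_\eta(\xi)\to\CS_\eta\otimes k' .
\end{equation}
Let $\mathrm{Alt}(\CS_\eta)$ be the space of alternating forms on $\CS_\eta$.

\begin{prop}\label{prop:primes}
Let $\CE$ be a finite set of admissible characters. There is a Taylor--Wiles sequence $(Q_N)$ adapted to $\CE$ with the following property. For each $N$ there are a subspace $\ft'\subset\ft_{Q_N}$ and an isomorphism
$$(\beta_\eta)_{\eta\in\CE}:\ft'\xrightarrow{\ \sim\ }\bigoplus_{\eta\in\CE}\mathrm{Alt}(\CS_\eta)$$
such that, for all $k'$ and all $\xi\in\ft'\otimes k'$, the image of the last map in \eqref{eq:lift} lies in the radical of $\beta_\eta(\xi)$.
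\end{prop}
\begin{proof}
Put $D=\Hom(\ad,k(1))$. The determinant gives an alternating pairing $\langle\ ,\ \rangle:V_\eta\times V_\eta\to k(1)$. Define a symmetric equivariant product $V_\eta\times V_\eta\to D$ by $(e\cdot e')(X)=\langle Xe,e'\rangle$. Fix a basis of $k(1)$.

\emph{Step 1: group theory.} Let $L$ be the field cut out by $\bar\rho$, $\CE$ and $\mu_{p^N}$. By (Im) and Dickson's classification, the derived group of $\Gal(L/F)$ is $\SL_2(k_0)$ for a subfield $k_0$ of $k$. It contains $-1$, and $H^1(\SL_2(k_0),\ad)=0$ because $p\geq7$ \cite[Lemma 2.48]{DDT}. Therefore
\begin{equation}\label{eq:H1}
H^1(\Gal(L/F),M)=0\qquad\text{for }M=V_\eta,\ \ad,\ D .
\end{equation}
The $V_\eta$ are absolutely irreducible and pairwise non-isomorphic. By \eqref{eq:H1}, the image of the evaluation map
$$G_L\to\bigoplus_{\eta\in\CE}\Hom(\CS_\eta,V_\eta)$$
therefore spans the target over $k$.

Choose $\gamma$ in the commutator subgroup of $G_F$ with $\bar\rho(\gamma)=\diag(2,\frac12)$ in some basis $e_1,e_2$. Put $H=\diag(1,-1)\in\ad$. Since $\gamma-1$ is invertible on $V_\eta$, each class in $\CS_\eta$ has a unique cocycle $s$ with $s(\gamma)=0$. We always use this cocycle.

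\emph{Step 2: cup products.} Let $s,s'\in\CS_\eta$. The class $s\cup s'\in H^2(F,D)$ is locally trivial. Outside $S(\eta)$ this holds because $s$ and $s'$ are unramified, and at the finite places of $S(\eta)$ prime to $p$ it follows from Lemma \ref{lem:local}. At $v|p$ both classes come from the line $V^+=\ker(V_\eta\to\bar\rho^-)$. Inertia acts on $V^+\otimes V^+$ by the square of the cyclotomic character, so $H^2(F_v,V^+\otimes V^+)=0$.

By \eqref{eq:H1} and Chebotarev's theorem, $H^1(F,\ad)$ has no nonzero locally trivial class. By Poitou--Tate duality the same is true of $H^2(F,D)$. So there are continuous cochains $c=c_{s,s'}:G_F\to D$, bilinear in $(s,s')$, with $dc=-s\cup s'$. Explicitly,
\begin{equation}\label{eq:c}
c(gg')=c(g)+gc(g')+s(g)\cdot gs'(g') .
\end{equation}
Let $S$ be a finite set containing every $S(\eta)$, such that all these cochains factor through $G_{F,S}$.

Let $a,b\in G_L$ and $z=aba^{-1}b^{-1}$. Every cocycle with values in $V_\eta$ or $D$ vanishes at $z$. By \eqref{eq:c},
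\begin{equation}\label{eq:comm}
\big(c(z\gamma)-c(\gamma)\big)(H)=c(z)(H)=\langle Hs(a),s'(b)\rangle-\langle Hs(b),s'(a)\rangle .
\end{equation}
The right side is alternating in $(s,s')$. As $\eta$ varies it defines an element $\beta^{a,b}\in\bigoplus_\eta\mathrm{Alt}(\CS_\eta)$.

This element is $k$-bilinear in the images of $a$ and $b$ under the evaluation map. Let $\ell,\ell'$ be linear forms on one of the $\CS_\eta$. Substituting $\ell\otimes e_1$ and $\ell'\otimes e_2$ for these images gives $\langle e_1,e_2\rangle\,\ell\wedge\ell'$. By Step 1 the $\beta^{a,b}$ therefore span $\bigoplus_\eta\mathrm{Alt}(\CS_\eta)$. Choose pairs $(a_j,b_j)$ for which they form a basis, and let $z_j$ be their commutators.

\emph{Step 3: the primes.} Take a finite quotient of $G_{F,S}$ through which $\Gal(L/F)$, all the cochains $s$ and $c$, and cocycles for all of $H^1(G_{F,S},D)$ factor. Choose distinct primes $\fl_j,\fl_j'$, outside $S$ and prime to $2D_F$, with Frobenius elements $\gamma$ and $z_j\gamma$ in this quotient.

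For each $y\in H^1(G_{F,S},D)$ we have $y(z_j\gamma)(H)=y(\gamma)(H)$. By global duality \cite[Theorem 2.3.4]{MR} there is thus a class $\xi_j\in H^1(F,\ad)$ with the following properties.
\begin{quote}
$\bullet$ It is locally trivial at $S$ and unramified outside $\{\fl_j,\fl'_j\}$.\\
$\bullet$ Its Tate pairing with an unramified local class $y$ is $-y(\gamma)(H)$ at $\fl_j$, and $y(z_j\gamma)(H)$ at $\fl'_j$.
\end{quote}

Let $y\neq0$ lie in the dual Selmer group for $Q=\emptyset$. By \eqref{eq:H1}, $y(G_L)$ spans $D$, so $y(g\gamma)(H)\ne0$ for some $g\in G_L$. Adding a prime with Frobenius $g\gamma$ removes $y$. In this way we kill the dual Selmer group with as many further primes as its dimension.

Let $Q_N$ consist of these primes and the $\fl_j,\fl'_j$. Its size is independent of $N$, and $(Q_N)$ is a Taylor--Wiles sequence adapted to $\CE$. The $\xi_j$ are linearly independent elements of $\ft_{Q_N}$. Let $\ft'$ be their span, and define $\beta(\xi_j)=\beta^{a_j,b_j}$.

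\emph{Step 4: reciprocity.} Let $\xi=\sum t_j\xi_j$ with $t_j\in k'$. Suppose that $s$ lifts to a cocycle $s+\varepsilon s_1$ whose class lies in $\Sel_\eta(\xi)$. Then $ds_1=-\xi\cup s$. So for $s'\in\CS_\eta$ and $c=c_{s,s'}$, the cochain
$$\Phi=s_1\cup s'+\xi\cup c$$
is a $2$-cocycle with values in $k'(1)$. We compute its local invariants.

Let $v\in S$ be finite. Then $\xi=dX$ on $G_{F_v}$ for some $X\in\ad\otimes k'$, and $\Phi$ is cohomologous to $(s_1+Xs)\cup s'$. The matrix $1+\varepsilon X$ trivializes the local deformation, and carries $s+\varepsilon s_1$ to $s+\varepsilon(s_1+Xs)$. So $s_1+Xs$ is a local cocycle that satisfies the same local condition as $s'$. For $v|p$ both classes come from the isotropic line $V^+$. For $v\notin S(\eta)$ both are unramified. For the remaining $v$ both vanish by Lemma \ref{lem:local}. In each case the invariant is zero.

Let $v\notin S$ be different from the $\fl_j,\fl_j'$. Then all four cochains in $\Phi$ are unramified at $v$. For $v\in Q_N$ this uses Lemma \ref{lem:local}, which shows that $s+\varepsilon s_1$ is a local coboundary. So the invariant is zero.

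At $\fl_j$ and $\fl_j'$ the cocycle $s'$ vanishes on the decomposition group, and $c$ is an unramified cocycle. The invariants are $-t_jc(\gamma)(H)$ and $t_jc(z_j\gamma)(H)$.

The sum of all invariants is zero. By \eqref{eq:comm} this says that $\beta_\eta(\xi)(s,s')=0$.
\end{proof}

\section{Periods and patched $L$-values}\label{sec:d}

We deduce Theorem \ref{thm:main} from the following relation.

\begin{thm}\label{thm:ratio}
For any signatures $\sigma,\sigma'$ and $\tau=(\sigma-\sigma')/2$ we have
$$\Omega^\sigma/\Omega^{\sigma'}\sim\Omega^\tau/\Omega^{-\tau}.$$
\end{thm}

Fix signatures $\sigma_1,\sigma_2$. Choose admissible characters $\eta_1,\eta_1'$ of signature $\sigma_1$ and $\eta_2,\eta_2'$ of signature $\sigma_2$, with nontrivial and pairwise coprime conductors. Choose a partner for each of them, so that the eight characters are distinct. Apply Proposition \ref{prop:primes} to the set $\CE$ of these eight.

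We lift the elements $L_{Q_N}(\eta)$, $P_{Q_N}(\eta_1,\eta_2)$ and $P_{Q_N}(\eta'_1,\eta'_2)$ to $R_\infty$. We also put $\fF_N(\eta)=\Fitt_{R_\infty}X_\eta(\BT_{Q_N})$. By compactness and Proposition \ref{prop:TW}(d), we may pass to a subsequence on which the following hold.
\begin{quote}
$\bullet$ The ideals $J_N$ tend to $0$, and each $\fF_N(\eta)$ tends to an ideal $\fF(\eta)$.\\
$\bullet$ The lifted elements tend to elements $L(\eta)$, $P$ and $P'$ of $R_\infty$.\\
$\bullet$ The maps $R_\infty\to\BT_{Q_N}\xrightarrow{x_0}\CO$ tend to a homomorphism $x_\infty$.
\end{quote}
By \eqref{eq:nonzero} we have $x_\infty(L(\eta))\neq0$.

\begin{prop}\label{prop:coprime}
The elements $L(\eta_1)L(\eta_2)$ and $L(\eta_1')L(\eta_2')$ are coprime in $R_\infty$.
\end{prop}
\begin{proof}
Suppose that a prime element $g$ divides both. In the limit, Proposition \ref{prop:div} gives $\fF(\eta)\fF(\tilde\eta)\subseteq(L(\eta))$ for each of the four characters $\eta_i,\eta_i'$. Hence there are two distinct $\eta,\eta'\in\CE$ such that $\fF(\eta)$ and $\fF(\eta')$ lie in $(g)$. In particular $m_\eta$ and $m_{\eta'}$ are positive. Fix $n>\max(m_\eta,m_{\eta'})$, and take $N$ so large that
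$$J_N\subseteq\fM^2,\qquad\fF_N(\eta)+\fF_N(\eta')\subseteq(g)+\fM^n .$$
The tangent spaces of $R_\infty/\varpi$ and $\BT_{Q_N}/\varpi$ are then both equal to $\ft_{Q_N}$. We regard this as an affine space over $\bar k$. Let $\mathcal{Z}\subset\ft_{Q_N}$ be the zero locus of the lowest degree form of $g\bmod\varpi$, or the whole space if $\varpi|g$. Then $\mathcal{Z}\cap\ft'$ has codimension at most one in $\ft'$.

By \eqref{eq:control}, the $R_\infty$-module $X_\eta(\BT_{Q_N})$ has a presentation with $m_\eta$ generators and a relation matrix with entries in $\fM$. Let $M(\xi)$ be the linear part of this matrix modulo $\varpi$. The $m_\eta\times m_\eta$ minors of the relation matrix lie in $(g)+\fM^n$. So each such minor of $M$ is either zero or the lowest degree form of a multiple of $g\bmod\varpi$. In both cases it vanishes on $\mathcal{Z}$.

Let $\xi\neq0$ be a $k'$-point of $\mathcal{Z}\cap\ft'$. By \eqref{eq:control},
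$$\dim_{k'}\Sel_\eta(\xi)=2m_\eta-\mathrm{rank}\,M(\xi)>m_\eta .$$
So the last map in \eqref{eq:lift} is nonzero, and $\beta_\eta(\xi)$ is degenerate by Proposition \ref{prop:primes}. The same holds for $\eta'$.

By Lemma \ref{lem:even}, the Pfaffians of $\beta_\eta$ and $\beta_{\eta'}$ are nonzero polynomials on $\ft'$. They involve disjoint sets of coordinates, so their common zero locus has codimension two. We have just shown that it contains $\mathcal{Z}\cap\ft'$, which is a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:ratio}.}
Apply Proposition \ref{prop:wald} to $(\eta_1,\eta_2)$ and to $(\eta'_1,\eta'_2)$. Call the two constants $C$ and $C'$; we may assume that they lie in $\CO^\times$. The factors $\lambda_x(\sigma_1,\sigma_2)$ and $u$ are the same for both pairs. Eliminating them gives an identity at every point, hence in the reduced ring $\BT_{Q_N}$. In the limit it becomes
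$$C'\,P^2\,L(\eta_1')L(\eta_2')=C\,P'^2\,L(\eta_1)L(\eta_2).$$
The ring $R_\infty$ is factorial. So by Proposition \ref{prop:coprime}, $L(\eta_1)L(\eta_2)$ divides $P^2$.

By Proposition \ref{prop:wald} at $x_0$, together with \eqref{eq:x0} and \eqref{eq:nonzero}, we have
$$\lambda(\sigma_1,\sigma_2)\sim\frac{x_\infty(P)^2}{x_\infty(L(\eta_1)L(\eta_2))}\in\CO .$$
This holds for all pairs of signatures. As $\lambda(-\sigma_2,-\sigma_1)=\lambda(\sigma_1,\sigma_2)^{-1}$, every $\lambda(\sigma_1,\sigma_2)$ is a unit. Now take $\sigma_1=-\sigma'$ and $\sigma_2=\sigma$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}.}
Put $\kappa(\tau)=\Omega^\tau/\prod_{\tau_v\neq0}\Omega_v^{\tau_v}$. If two signatures $\sigma,\sigma'$ differ at a single place, Theorem \ref{thm:ratio} says that $\kappa(\sigma)\sim\kappa(\sigma')$. So this holds for any two signatures.

Every type can be written as $\tau=(\sigma-\sigma')/2$. Theorem \ref{thm:ratio} then gives
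$$\kappa(\tau)/\kappa(-\tau)\sim\kappa(\sigma)/\kappa(\sigma')\sim1 .$$
By \eqref{eq:cup} and Lemma \ref{lem:h}, the product $\kappa(\tau)\kappa(-\tau)$ depends, up to a unit, only on $B_\tau$. So the same is true of $\kappa(\tau)^2$, and hence of $\kappa(\tau)$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:E}.}
Let $Y$ be the (compactified) Shimura curve that defines $\Omega_v^\pm$. It has a canonical model over $F$, embedded in $\BC$ by $v$, and $\iota_v$ is the complex conjugation of this model \cite{Shi75}. By the Eichler--Shimura relation and Faltings' isogeny theorem, $E$ is a quotient over $F$ of the Jacobian of $Y$.

The pull-back map embeds $H^1(E_v(\BC),\BZ_p)$ in the $f$-part of $H^1(Y(\BC),\BZ_p)$, which has rank two. It commutes with complex conjugation and sends the invariant differential to a multiple of $\omega_B$. Under the comparison with \'etale cohomology it is $G_F$-equivariant. Since $E[p]$ is irreducible, its image is $p^a$ times the $f$-part for some $a$. So the index is the same on the two eigenspaces of $\iota_v$, and $\Omega^+_v/\Omega_v^-\sim\Omega^+_{E,v}/\Omega^-_{E,v}$. The second assertion now follows from Theorem \ref{thm:main}. \qed

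\end{document}
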